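\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newcommand{\vol}{{\rm vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\q}{q^*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open Question}
\numberwithin{equation}{section}

\title{Optimal Bounds between Modularity and Graph Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louf, McDiarmid and Skerman proved that modularity is bounded away from $1$ exactly when a constant proportion of the edges form an expander. We make both directions quantitatively optimal.

We find the exact maximum modularity of a graph containing an expander of given relative size and conductance. In particular $\q(G)\le(1-h_G)^2$, and this is best possible, which answers their open question. In the other direction, suppose that the modularity of a simple graph is $\eps$ below the threshold which forces an induced expander on an $\alpha$ proportion of the edges. We determine the guaranteed conductance up to an absolute constant factor, for all $\alpha$ and $\eps$. For fixed $\alpha$ it has order $\sqrt\eps$, where the previous bound had order $\eps$. If the expander need not be induced, then one may take $\eps=0$.
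\end{abstract}

\section{Introduction and results}

This paper determines how much expansion is forced by low modularity, and how much modularity is allowed by good expansion. (Definitions are in Section~\ref{sec.defs}.) The modularity $\q(G)$ of Newman and Girvan~\cite{NG} is close to $1$ when $G$ falls apart into many small communities with few edges between them. An expander has no sparse cut, so a large expander subgraph is an obstruction to high modularity.

Louf, McDiarmid and Skerman~\cite[Theorem 1.1]{LMS} showed that it is the only obstruction. Let $0<\alpha<1$. They proved that if $G$ contains an $\alpha$-expander with at least $\alpha\,e(G)$ edges, then $\q(G)\le1-\alpha^2$. They also found a function $f(\alpha)$, close to $\alpha$, with the following property. For each $\eps>0$ there is $\delta>0$ such that $\q(G)<1-f(\alpha)-\eps$ forces an induced $\delta$-expander with at least $\alpha\,e(G)$ edges. The thresholds $1-\alpha^2$ and $1-f(\alpha)$ are best possible, but the dependence on the expansion constant was not determined in either direction. Their proof gives $\delta$ of order $\eps/\log(2/\alpha)$, and they asked for the best upper bound on modularity in terms of conductance.

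Theorem~\ref{thm.main} settles the dependence in both directions, the first exactly and the second up to an absolute constant factor. Corollary~\ref{cor.h} answers the question, and Theorem~\ref{thm.zero} removes $\eps$ for subgraphs which need not be induced. We prove the bounds in Section~\ref{sec.proofs} and give matching examples in Section~\ref{sec.constr}.

\subsection{Definitions}\label{sec.defs}

\subsubsection*{Graph definitions}
Graphs are finite. In a \emph{weighted} graph loops and positive edge weights are allowed, and edges are counted by weight. For vertex sets in a graph $G$, we write $e(X)$ for the number of edges inside $X$, $e(X,Y)$ for the number between disjoint sets $X$ and $Y$, and $\vol(X)$ for the sum of the degrees in $X$. We put $\bar X=V(G)\setminus X$ and $\partial X=e(X,\bar X)$. A subscript names the graph when necessary. The \emph{cross edges} of a vertex partition are the edges joining different parts.

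\subsubsection*{Expansion definitions}
The \emph{conductance} of a connected graph $G$ is
\[ h_G=\min_{\emptyset\ne X\subsetneq V(G)}\frac{\partial X}{\min\{\vol(X),\vol(\bar X)\}}\le 1, \]
and $h_G=0$ if $G$ is disconnected. We call $G$ a \emph{$\delta$-expander} if $h_G\ge\delta$.

\subsubsection*{Modularity definitions}
If $G$ has $m>0$ edges and $\cA$ is a vertex partition, then
\[ q_\cA(G)=\sum_{A\in\cA}\Big(\frac{e(A)}m-\frac{\vol(A)^2}{4m^2}\Big),\qquad \q(G)=\max_\cA q_\cA(G). \]
For $0<\alpha\le1$ let $f(\alpha)$ be the maximum of $\sum x_i^2$ subject to $0\le x_i\le\alpha$ and $\sum x_i\le1$. Throughout we write
\[ k=\lfloor1/\alpha\rfloor+1,\qquad s=k\alpha-1. \]
Thus $0<s\le\alpha$ and $k\le2/\alpha$, and $s$ is small compared with $\alpha$ when $\alpha$ lies just above the reciprocal of an integer. In this notation
\begin{equation}\label{eq.f}
f(\alpha)=(k-1)\alpha^2+(\alpha-s)^2=\alpha-s(\alpha-s).
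\end{equation}
Hence $\alpha-\alpha^2/4\le f(\alpha)\le\alpha$ and $1-f(\alpha)\le 1-\alpha^2\le2(1-\alpha)$. On $[1/k,\alpha]$ we have $f'(x)=2(k-1)(kx-1)$, and it follows that $f$ is increasing and $2$-Lipschitz.

\subsection{Statement of results}

\subsubsection*{Modularity of $G$ and expansion of its large subgraphs}
For $0<\alpha<1$ and $0<\eps<1-f(\alpha)$ define
\begin{equation}\label{eq.g}
g(\alpha,\eps)=\begin{cases}
\sqrt{\alpha s\eps/(1-\alpha)} & \text{if }\eps\le s^2,\\[2pt]
\eps\sqrt{\alpha/s} & \text{if }s^2<\eps\le\alpha s,\\[2pt]
\alpha\sqrt\eps & \text{if }\alpha s<\eps\le\alpha^2,\\[2pt]
\eps\big/\log_2\big(2\min\{\eps/\alpha^2,\,1/\eps\}\big) & \text{if }\eps>\alpha^2.
\end{cases}
\end{equation}
We refer to these four cases as ranges 1 to 4. Note that always $g\le\sqrt2$.

\begin{theorem}\label{thm.main}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item Let $0<\alpha,\delta\le1$.
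\begin{enumerate}[label=(\roman*)]
\item If a weighted graph $G$ contains a $\delta$-expander with at least $\alpha\,e(G)$ edges, then
\[ \q(G)\le1-\alpha^2+\big(\max\{0,\alpha-\delta\}\big)^2. \]
\item Conversely, there are such graphs $G$, with the expander induced, whose modularity is arbitrarily close to this bound. They may be taken to be simple if $\delta\le1/3$ or $\delta\ge\alpha$.
\end{enumerate}
\item There are absolute constants $c,C>0$ such that the following hold whenever $0<\alpha<1$ and $0<\eps<1-f(\alpha)$.
\begin{enumerate}[label=(\roman*)]
\item Every simple graph $G$ with $\q(G)<1-f(\alpha)-\eps$ has an induced subgraph $H$ with $e(H)\ge\alpha\,e(G)$ and $h_H\ge c\,g(\alpha,\eps)$.
\item Conversely, there are arbitrarily large simple graphs $G$ with $\q(G)<1-f(\alpha)-\eps$ in which every induced subgraph $H$ with $e(H)\ge\alpha\,e(G)$ has $h_H<C\,g(\alpha,\eps)$.
\end{enumerate}
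\end{enumerate}
\end{theorem}

For each fixed $\alpha$, part (b) says that the best conductance has order $\sqrt\eps$. For example, a simple graph of modularity less than $\frac12-\eps$ has an induced $\Omega(\sqrt\eps)$-expander containing half of its edges. A logarithmic loss appears only when $\eps$ is much larger than $\alpha^2$, and then it is unavoidable.

The square root is a property of simple graphs. Take two vertices, each with a loop of weight $(1-t)/2$, and join them by an edge of weight $t<1/2$. This graph has modularity $\frac12-t$ and conductance $t$, and no proper induced subgraph has half of the weight. So for weighted graphs the linear dependence on $\eps$ in~\cite{LMS} cannot be improved.

\subsubsection*{Modularity and conductance of the same graph}
The open question in~\cite[Section 5]{LMS} asks for the optimal function $F$ such that $\q(G)\le1-F(h_G)$ for all graphs, where weights are allowed. It is shown there that $x\le F(x)\le2x$. The case $\alpha=1$ of Theorem~\ref{thm.main}(a) gives $F(x)=2x-x^2$.

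\begin{corollary}\label{cor.h}
Every weighted graph satisfies $\q(G)\le(1-h_G)^2$. For $0<x\le1$, the supremum of $\q(G)$ over weighted graphs with $h_G=x$ is $(1-x)^2$. If $x\le1/3$, this is also the supremum over simple graphs with $h_G\ge x$.
\end{corollary}

\subsubsection*{Removing $\eps$}
By Theorem~\ref{thm.main}(b)(ii), the conductance of an induced expander must be allowed to tend to $0$ with $\eps$. This is not so for general subgraphs.

\begin{theorem}\label{thm.zero}
There is an absolute constant $c>0$ such that, for $0<\alpha<1$, every simple graph $G$ with $\q(G)<1-f(\alpha)$ has a subgraph $H$ with $e(H)\ge\alpha\,e(G)$ and $h_H\ge c\,s/\log_2(2/\alpha)$.
\end{theorem}

The threshold $1-f(\alpha)$ cannot be raised, by the disjoint unions of cliques in~\cite[Theorem 1.1(b)(ii)]{LMS}.

\subsection{Relation to existing results and our contribution}

\paragraph*{Upper bounds on modularity.}
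Under the hypothesis of Theorem~\ref{thm.main}(a), Proposition~1.2 of~\cite{LMS} gives $\q(G)\le1-\alpha\min\{\alpha,\delta\}$. Our bound is strictly smaller whenever $\delta<\alpha$. Upper bounds in terms of the expansion of small sets, under degree conditions, appear in~\cite{MRSS}. Some restriction on $\delta$ is needed for the simple examples in (a)(ii), since Bassan, Simon, Skerman and Spiro~\cite{BSSS} showed that no simple graph has conductance in $(3/4,1)$.

\paragraph*{Finding large expanders.}
Other sufficient conditions for a large induced expander are given in~\cite{Kri,LoS}. The lower bounds on modularity in~\cite{LaS,LMS} come from cutting repeatedly along sparse cuts, as in~\cite{KVV}, and we also use this method (Lemma~\ref{lem.split}). Moshkovitz and Shapira~\cite{MS} showed that logarithmic losses in expander decompositions can be necessary, and our examples for range~4 are in the same spirit. The solid sets of Section~\ref{sec.solid} are a form of the boundary-linked clusters of Goranci, R\"acke, Saranurak and Tan~\cite{GRST}. Certifying expansion by a flow with sinks proportional to degrees, and then pruning, follows Saranurak and Wang~\cite{SW}.

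\paragraph*{Key contributions of this paper.}
Repeated cutting pays for every cross edge and gets nothing back. We show that cross edges can be used to enlarge the expanders on either side of them. By Lemma~\ref{lem.extend}, a suitable expander with $b$ boundary edges in a simple $m$-edge graph extends to an induced $\delta$-expander with $\Omega(b^2/(\delta^2m))$ more edges. So if there is no large expander, each part either has few boundary edges or is noticeably too small, and small parts are good for modularity. Balancing these two effects gives $g(\alpha,\eps)$.

\section{Proofs}\label{sec.proofs}

\subsection{Proof of Theorem~\ref{thm.main}(a)(i)}

We may assume $\delta\le\alpha$, since otherwise we can replace $\delta$ by $\alpha$. Let $H$ be the expander and let $\cA$ be a partition of $V(G)$. Put $x_A=\vol_H(A\cap V(H))/(2e(H))$ and $\tau=(\sum_Ax_A^2)^{1/2}$. Let $\gamma$ be the proportion of the edges of $H$ which are cross edges.

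Give the parts independent uniform signs $\xi_A=\pm1$, and cut $H$ according to sign. The smaller side has volume $e(H)(1-|\sum_A\xi_Ax_A|)$, so the cut has at least $\delta$ times this many edges. Its expected size is $\gamma\,e(H)/2$, and $\mathbb E|\sum_A\xi_Ax_A|\le\tau$ by Cauchy--Schwarz. Therefore $\gamma\ge2\delta(1-\tau)$, and
\[ 1-q_\cA(G)\ge\alpha\gamma+\alpha^2\tau^2\ge2\alpha\delta(1-\tau)+\alpha^2\tau^2=(\alpha\tau-\delta)^2+\alpha^2-(\alpha-\delta)^2. \]
The result follows.\qed

\subsection{Solid sets and their extensions}\label{sec.solid}

In this subsection $J$ is a simple graph without isolated vertices and $D$ is a positive integer. For $X\subseteq V(J)$ let
\[ \psi(X)=D\,\partial X+\vol(X). \]
Call $S\subseteq V(J)$ \emph{solid} if $\max\{\psi(X),\psi(Y)\}\ge\psi(S)$ whenever $S$ is the disjoint union of $X$ and $Y$. For such $X$ and $Y$,
\begin{equation}\label{eq.solid}
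\psi(Y)\ge\psi(S)\iff e(X,Y)\ge e(X,\bar S)+\vol(X)/D.
\end{equation}
The first lemma is an uncrossing argument of a standard kind.

\begin{lemma}\label{lem.solid}
If $S$ is an inclusion-maximal solid set, then $\psi(W)>\psi(S)$ for all $W\supsetneq S$. Distinct maximal solid sets are disjoint.
\end{lemma}

\begin{proof}
The function $\psi$ is submodular. Let $W$ minimise $\psi$ among the sets containing $S$, and split $W$ into $X$ and $Y$. As $S$ is solid we may assume $\psi(Y\cap S)\ge\psi(S)$. Then
\[ \psi(Y)\ge\psi(Y\cup S)+\psi(Y\cap S)-\psi(S)\ge\psi(W). \]
So $W$ is solid, and hence $W=S$. This proves the first statement.

Let $S\ne S'$ be maximal solid sets. Then $\psi(S\cup S')>\psi(S')$, so $\psi(S\cap S')<\psi(S)$ by submodularity. Since $S$ is solid, $\psi(S\setminus S')\ge\psi(S)$. Likewise $\psi(S'\setminus S)\ge\psi(S')$. But always $\partial(S\setminus S')+\partial(S'\setminus S)\le\partial S+\partial S'$, so
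\[ \psi(S\setminus S')+\psi(S'\setminus S)\le\psi(S)+\psi(S')-2\vol(S\cap S'). \]
Thus $S\cap S'$ is empty.
\end{proof}

A subgraph $H$ of $J$ is \emph{anchored} at $S$ if it contains $J[S]$ and
\[ \partial_HX\ge\vol_H(X)/(12D)\quad\text{for all }X\subseteq V(H)\setminus S. \]

\begin{lemma}\label{lem.anchor}
Let $S$ be solid with $e(S)>0$, and let $H$ be anchored at $S$. After its isolated vertices are deleted, $H$ is a $1/(12D)$-expander.
\end{lemma}

\begin{proof}
Split $V(H)$ into $X$ and $Y$. We may assume $\psi(Y\cap S)\ge\psi(S)$. By~\eqref{eq.solid},
\begin{align*}
e_H(X,Y)&\ge e(X\cap S,Y\cap S)+e_H(X\setminus S,Y)\\
&\ge\vol(X\cap S)/D+e_H(X\cap S,X\setminus S)+e_H(X\setminus S,Y).
\end{align*}
The last two terms add up to $\partial_H(X\setminus S)$. Hence $e_H(X,Y)\ge\vol_H(X)/(12D)$.
\end{proof}

The next lemma is the main step. It is the only place where we need graphs to be simple.

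\begin{lemma}\label{lem.extend}
Let $S$ be a maximal solid set with $\partial S>0$. Put $\Phi_0=D\,\partial S$ and $\eta_0=e(J)-e(S)$.
\begin{enumerate}[label=(\roman*)]
\item Some induced subgraph anchored at $S$ has at least $e(S)+\Phi_0^2/(16\eta_0)$ edges.
\item Some subgraph anchored at $S$ has at least $e(S)+\Phi_0/2$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z\subseteq\bar S$, let $d_Z$ denote degree in $J[S\cup Z]$, and let $\eta(Z)=e(S\cup Z)-e(S)$. A \emph{routing} in $Z$ is a multiset of paths such that
\begin{itemize}[noitemsep]
\item each path starts in $S$, ends in $Z$, and has all its internal vertices in $Z$;
\item each edge lies on at most $D$ paths;
\item each $v\in Z$ is the end of at most $d_Z(v)$ paths.
\end{itemize}
Let $\Phi(Z)$ be the largest number of paths in a routing, so $\Phi(Z)\le2\eta(Z)$. By the max-flow min-cut theorem and Lemma~\ref{lem.solid},
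\[ \Phi(\bar S)=\min_{X\subseteq\bar S}\big(D\,\partial(S\cup X)+\vol(X)\big)=\Phi_0. \]

Given $Z$, we always take a largest routing of least total length. Let $p(v)$ be the number of paths ending at $v$, and let $p(X)=\sum_{v\in X}p(v)$. Call $v\in Z$ \emph{full} if $p(v)=d_Z(v)$. Every internal vertex of a path is full, since otherwise we could stop the path there. If $v$ is not full, then every edge from $S$ to $v$ is used, since otherwise we could add it as a path. The paths using these edges end at $v$, so $e(S,\{v\})\le p(v)$.

\medskip\noindent\emph{Proof of (i).} We delete vertices until $\eta$ is comparable to $\Phi$, and then prune.

\smallskip\noindent\emph{Step 1: deleting one vertex.} Write $\Phi=\Phi(Z)$ and $\eta=\eta(Z)$, and let $\chi(Z)=(\eta-2\Phi)/\Phi^2$. Suppose that $\eta\ge3\Phi>0$. We claim that some $w\in Z$ satisfies
\begin{equation}\label{eq.step}
\Phi(Z-w)\ge\Phi/4\quad\text{and}\quad\chi(Z-w)\le\chi(Z).
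\end{equation}

Let $A$ be the set of full vertices, and let $U=Z\setminus A$. For $w\in U$ put $\lambda(w)=p(w)+e(\{w\},A)$. No path passes through $w$. Since $J$ is simple, deleting $w$ lowers the degree of each neighbour by exactly one. So we obtain a routing in $Z-w$ by discarding the paths which end at $w$, together with one path ending at each full neighbour of $w$. Thus $\Phi(Z-w)\ge\Phi-\lambda(w)$, while $\eta(Z-w)=\eta-d_Z(w)$.

Since $p(A)=\sum_{v\in A}d_Z(v)$, we have $\sum_{w\in U}\lambda(w)\le p(U)+p(A)=\Phi$. Also $e(S,Z)\le p(U)+p(A)=\Phi$, so
\[ \sum_{w\in U}d_Z(w)=2\eta-e(S,Z)-p(A)\ge2(\eta-\Phi). \]
Hence there is $w\in U$ for which $\lambda=\lambda(w)$ satisfies
\[ \lambda\le\frac{\Phi}{2(\eta-\Phi)}\,d_Z(w). \]
As $d_Z(w)\le\eta$ and $\eta\ge3\Phi$, this gives $\lambda\le3\Phi/4$. Put $\chi=\chi(Z)>0$, and note that $2+2\chi\Phi=2(\eta-\Phi)/\Phi$. Then
\[ \eta(Z-w)\le2\Phi+\chi\Phi^2-\lambda(2+2\chi\Phi)\le2(\Phi-\lambda)+\chi(\Phi-\lambda)^2\le2\Phi(Z-w)+\chi\,\Phi(Z-w)^2. \]
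This proves~\eqref{eq.step}.

\smallskip\noindent\emph{Step 2: iterating.} Start from $Z=\bar S$, and delete vertices as in Step~1 for as long as $\eta\ge3\Phi$. Just before each deletion we have $1/\Phi\le\chi(Z)\le\chi(\bar S)\le\eta_0/\Phi_0^2$. So the process stops at a set $Z$ with
\begin{equation}\label{eq.stop}
\eta<3\Phi\quad\text{and}\quad\Phi\ge\Phi_0^2/(4\eta_0).
\end{equation}
This holds also if no vertex is deleted, because $\Phi_0\le2\eta_0$.

\smallskip\noindent\emph{Step 3: pruning.} Let $T=J[S\cup Z]$. Choose $X\subseteq Z$ to minimise $12D\,\partial_TX-\vol_T(X)$, and let $H=T-X$ and $Z'=Z\setminus X$. For $Y\subseteq Z'$, comparing $X$ with $X\cup Y$ gives
\[ 12D\big(\partial_HY-e(Y,X)\big)\ge\vol_T(Y)\ge\vol_H(Y). \]
So $H$ is anchored at $S$, and taking $Y=Z'$ shows that $e(Z',S)\ge e(Z',X)$.

Comparing $X$ with the empty set gives $D\,\partial_TX\le\vol_T(X)/12\le\eta/6<\Phi/2$. So fewer than half of the paths end in $X$, and hence $\vol_T(Z')\ge p(Z')>\Phi/2$. Finally
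\[ 2(e(H)-e(S))=2e(Z')+2e(Z',S)\ge\vol_T(Z')>\Phi/2, \]
and (i) follows from~\eqref{eq.stop}.

\medskip\noindent\emph{Proof of (ii).} Take $Z=\bar S$, and let each $v\in\bar S$ mark $p(v)$ of its edges. At least $\Phi_0/2$ edges are marked, and none lies inside $S$. Let $H$ be the spanning subgraph formed by the marked edges and the edges meeting $S$. Each edge of a path meets $S$ or a full vertex, so all the paths lie in $H$. For $X\subseteq\bar S$, every edge of $H$ inside $X$ was marked by a vertex of $X$. Thus $e_H(X)\le p(X)\le D\,\partial_HX$, and so $\vol_H(X)\le(2D+1)\,\partial_HX$.
\end{proof}

\subsection{Partitioning a graph with no large expander}

We first record what the usual recursive cutting gives; compare~\cite{KVV,LaS,LMS}.

\begin{lemma}\label{lem.split}
Suppose that $J$ has no induced $\delta$-expander with at least $a>0$ edges, and let $b\ge\max\{a,e(J)\}$. Then $J$ has a vertex partition in which each part spans fewer than $a$ edges, with at most $2\delta\,e(J)\log_2(2b/a)$ cross edges.
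\end{lemma}

\begin{proof}
While some part $P$ spans at least $a$ edges, split it into non-empty sets $X,Y$ with $\vol_{J[P]}(X)\le\vol_{J[P]}(Y)$ and $e(X,Y)\le\delta\,\vol_{J[P]}(X)$. Charge $\delta\deg_J(v)$ to each $v\in X$; this pays for the new cross edges. Since $e(X)\le e(P)/2$, each vertex is charged at most $1+\log_2(b/a)$ times.
\end{proof}

\begin{lemma}\label{lem.part}
Let $J,a,b$ be as in Lemma~\ref{lem.split}, with $J$ simple and $0<\delta\le1/12$. Then $J$ has a vertex partition, some of whose parts are called \emph{clusters}, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each cluster $S$ satisfies $a/2\le e(S)<a$ and
\[ \partial S\le96\,\delta\sqrt{(a-e(S))(e(J)-e(S))}. \]
Every other part spans fewer than $a/2$ edges.
\item Let $R$ be the set of vertices in no cluster. The number of cross edges is at most
\[ 5\sum_{S\text{ a cluster}}\partial S+106\,\delta\,e(R)\log_2(2b/a). \]
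\item If no subgraph of $J$ with at least $a$ edges is a $\delta$-expander, then each cluster also satisfies $\partial S\le48\,\delta\,(a-e(S))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $J$ has no isolated vertices. Let $D=\lfloor1/(12\delta)\rfloor$, so that $1/(12D)\ge\delta$ and $1/D\le24\delta$. The clusters are the maximal solid sets which span at least $a/2$ edges. They are disjoint by Lemma~\ref{lem.solid}. By Lemma~\ref{lem.anchor}, every induced subgraph anchored at a cluster $S$, including $J[S]$ itself, has fewer than $a$ edges. In case (iii) this holds for all anchored subgraphs. So the bounds on $\partial S$ follow from Lemma~\ref{lem.extend}.

It remains to partition $R$. Let $B$ be the sum of $\partial S$ over the clusters. Apply Lemma~\ref{lem.split} to $J[R]$, obtaining a partition $\cP$ of $R$ with $B'\le2\delta\,e(R)\log_2(2b/a)$ cross edges.

Consider a part $P\in\cP$ with $e(P)\ge a/2$. Let $P'$ be a minimal subset of $P$ such that $e(P')\ge a/2$ and $\psi(P')\le\psi(P)$. The set $P'$ is not solid, since otherwise it would lie in a cluster. So it splits into $X$ and $Y$ with $\psi(X),\psi(Y)<\psi(P')$. By minimality $e(X),e(Y)<a/2$, and also $e(P\setminus P')\le e(P)-e(P')<a/2$. Replace $P$ by $X$, $Y$ and $P\setminus P'$. This creates at most $\partial X+\partial Y\le2\psi(P)/D$ cross edges.

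We have $\sum_{P\in\cP}\partial P\le B+2B'$ and $\vol(R)\le B+2e(R)$. So the total number of cross edges is at most
\[ B+B'+\frac2D\sum_{P\in\cP}\psi(P)\le5B+5B'+\frac{4e(R)}D, \]
which gives (ii).
\end{proof}

For the rest of this section $G$ is a simple graph with $m$ edges, and $e_A=e(A)/m$. If a partition $\cA$ has $\gamma m$ cross edges, then
\begin{equation}\label{eq.cost}
1-\q(G)\le\sum_{A\in\cA}e_A^2+3\gamma.
\end{equation}
Indeed, put $x_A=\vol(A)/(2m)$. Then $1-q_\cA(G)=\gamma+\sum x_A^2$, while $x_A^2-e_A^2\le2(x_A-e_A)$ and $\sum(x_A-e_A)=\gamma$.

When $\sum e_A^2$ is very close to $f(\alpha)$, we shall merge all but the largest $k-1$ parts.

\begin{lemma}\label{lem.merge}
Let $\cA$ be a partition with $e_A\le\alpha$ for each part and $\sum e_A^2>f(\alpha)-s^2/2$. Let $S_1,\dots,S_{k-1}$ be the $k-1$ parts with the most edges. Put $y_i=\alpha-e_{S_i}$ and $Y=\sum y_i$. Then $Y<s/2$ and
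\[ 1-\q(G)\le f(\alpha)-sY+\frac3m\sum_{i<k}\partial S_i. \]
\end{lemma}

\begin{proof}
We add empty parts if there are too few. Suppose that $Y\ge s/2$. Then $(e_A)$ is weakly majorised by the vector with $k-2$ entries $\alpha$ and two entries $\alpha-s/2$, whose sum is $1$. The sum of the squares of these entries is $f(\alpha)-s^2/2$, a contradiction.

Now apply~\eqref{eq.cost} to the partition consisting of $S_1,\dots,S_{k-1}$ and one further part. The further part spans at most $(\alpha-s+Y)m$ edges, and
\[ \sum_{i<k}(\alpha-y_i)^2+(\alpha-s+Y)^2\le f(\alpha)-2sY+2Y^2\le f(\alpha)-sY.\qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}(b)(i)}\label{sec.bi}

Let $\delta=c\,g(\alpha,\eps)$, where $c$ is a sufficiently small absolute constant; in particular $\delta\le1/12$. Suppose that $G$ has no induced $\delta$-expander with at least $\alpha m$ edges. We must show that $1-\q(G)\le f(\alpha)+\eps$.

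\paragraph*{A family of partitions.}
Let $\alpha\le M\le1$. If $M<1$, use Lemma~\ref{lem.split} to cut $G$ into pieces with fewer than $Mm$ edges each. This gives at most $\gamma_0m$ cross edges, where $\gamma_0=2\delta\log_2(2/M)$. If $M=1$, take $G$ as the only piece and put $\gamma_0=0$. Apply Lemma~\ref{lem.part} to the subgraph induced on each piece, with $a=\alpha m$ and $b=Mm$.

Let $\cA$ be the resulting partition of $V(G)$, with $\gamma m$ cross edges. Put $y_S=\alpha-e_S$ for each cluster $S$, and let $rm$ be the sum of $e(R)$ over the pieces. Since $\gamma+\sum e_A=1$,
\begin{equation}\label{eq.Delta}
\Delta:=\alpha-\sum_Ae_A^2=\alpha\gamma+\sum_Ae_A(\alpha-e_A)\ge\frac\alpha2\Big(\sum_Sy_S+r\Big).
\end{equation}
The inequality holds because an edge inside a set $R$ is either a cross edge or lies in a part with $e_A<\alpha/2$.

There are at most $2/\alpha$ clusters, so $\sum_S\sqrt{y_S}\le2\sqrt\Delta/\alpha$ by Cauchy--Schwarz. Also $r\le\sqrt r\le\sqrt{2\Delta/\alpha}$ and $\log_2(2M/\alpha)\le2\sqrt{M/\alpha}$. Hence Lemma~\ref{lem.part} gives
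\[ \gamma\le\gamma_0+480\,\delta\sqrt M\sum_S\sqrt{y_S}+106\,\delta\,r\log_2(2M/\alpha)\le\gamma_0+1260\,\delta\sqrt{M\Delta}/\alpha. \]
With $K=3780$, inequality~\eqref{eq.cost} now yields
\begin{equation}\label{eq.master}
1-\q(G)\le\alpha-\Delta+K\delta\sqrt{M\Delta}/\alpha+3\gamma_0.
\end{equation}
When $M=1$ we put $u=f(\alpha)-\sum e_A^2\ge0$. By~\eqref{eq.f} we have $\Delta\le\alpha s+u$, and so
\begin{equation}\label{eq.fine}
1-\q(G)-f(\alpha)\le-u+K\delta\sqrt{s/\alpha}+K\delta\sqrt u/\alpha.
\end{equation}
Below we repeatedly use the inequality $x\sqrt v-yv\le x^2/(4y)$ for $x,y>0$ and $v\ge0$.

\paragraph*{Range 1.}
Take $M=1$. We have $g\le3\sqrt{\alpha s^3}$. For $\alpha\le3/4$ this follows from $\eps\le s^2$, and for $\alpha>3/4$ it follows from $\eps<2(1-\alpha)$ and $s>1/2$. In particular $\delta\le3c\,\alpha s$.

If $u\ge s^2/2$, then $\delta\sqrt{s/\alpha}\le6cu$ and $\delta/\alpha\le5c\sqrt u$. So the right side of~\eqref{eq.fine} is negative for small $c$.

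If $u<s^2/2$, apply Lemma~\ref{lem.merge}. Each $y_i$ is less than $s/2\le\alpha/2$, so each $S_i$ is a cluster. By Lemma~\ref{lem.part}(i),
\[ \frac3m\sum_{i<k}\partial S_i\le288\,\delta\sum_{i<k}\sqrt{y_i(1-\alpha+y_i)}\le288\,\delta\big(\sqrt{k(1-\alpha)Y}+Y\big). \]
For small $c$ we have $288\,\delta\le s/2$, and therefore
\[ 1-\q(G)-f(\alpha)\le288\,\delta\sqrt{k(1-\alpha)Y}-\frac{sY}2\le\frac{288^2\delta^2k(1-\alpha)}{2s}\le288^2c^2\eps\le\eps. \]

\paragraph*{Ranges 2 and 3.}
Take $M=1$. Here $g=\min\{\eps\sqrt{\alpha/s},\,\alpha\sqrt\eps\}$. So the right side of~\eqref{eq.fine} is at most
\[ K\delta\sqrt{s/\alpha}+K^2\delta^2/(4\alpha^2)\le(Kc+K^2c^2/4)\,\eps\le\eps. \]

\paragraph*{Range 4.}
Suppose first that $\eps\le\alpha$, and take $M=\alpha^2/\eps$. Then $\delta=c\eps/\log_2(2/M)\le c\eps$ and $\gamma_0=2c\eps$. Also $\alpha\le f(\alpha)+\eps/4$. By~\eqref{eq.master},
\[ 1-\q(G)\le\alpha+\frac{K^2\delta^2M}{4\alpha^2}+6c\eps\le f(\alpha)+\Big(\frac14+\frac{K^2c^2}4+6c\Big)\eps\le f(\alpha)+\eps. \]

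If $\eps>\alpha$, just apply Lemma~\ref{lem.split} to $G$ with $a=\max\{\alpha,\eps/2\}\,m$ and $b=m$. The partition obtained has $\sum e_A^2\le f(\alpha)+\eps/2$ and $\gamma\le2\delta\log_2(4/\eps)\le4c\eps$. Now~\eqref{eq.cost} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm.zero}}

Let $\delta=cs/\log_2(2/\alpha)$ with $c$ small, and suppose that no subgraph of $G$ with at least $\alpha m$ edges is a $\delta$-expander. We show that $1-\q(G)\le f(\alpha)$. Take the partition of Section~\ref{sec.bi} with $M=1$, and keep the same notation.

Suppose that $u\ge s^2/2$. By Lemma~\ref{lem.part}(ii) and (iii), and by~\eqref{eq.Delta},
\[ \gamma\le240\,\delta\log_2(2/\alpha)\Big(\sum_Sy_S+r\Big)\le480\,cs\Delta/\alpha\le480\,c\,(s^2+u)\le1440\,cu. \]
So $3\gamma\le u$ for small $c$, and~\eqref{eq.cost} gives the result.

If $u<s^2/2$, the parts $S_i$ of Lemma~\ref{lem.merge} are clusters, as before. That lemma and Lemma~\ref{lem.part}(iii) give $1-\q(G)\le f(\alpha)-sY+144\,\delta Y\le f(\alpha)$.\qed

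\section{Constructions}\label{sec.constr}

\subsection{Constructions related to Theorem~\ref{thm.main}(a)(ii)}

In each case we build a large $\delta$-expander $H$, and form $G$ by adding $\lfloor(1/\alpha-1)e(H)\rfloor$ disjoint edges. If $\delta\ge\alpha$ we let $H$ be a star, as in~\cite{LMS}. The partition into components then has score $1-\alpha^2-o(1)$.

Now let $\delta<\alpha$, and put $\rho=(1-\delta)/(2\delta)$. For large even $n$ we need a graph $B$ on $\{1,\dots,n\}$, whose edges join vertices at bounded distance, such that
\begin{equation}\label{eq.B}
e(B)=\rho n-O(1)\quad\text{and}\quad e_B(X)\le\rho|X|\ \text{ for all }X.
\end{equation}
If weights are allowed, take the matching $12,34,\dots$ with edges of weight $2\rho$.

If $\delta\le1/3$, so that $\rho\ge1$, there is a simple example. Join each $i$ to its $r_i=\lfloor\rho i\rfloor-\lfloor\rho(i-1)\rfloor\ge1$ immediate predecessors, as far as they exist. For a maximal interval $I$ of a set $X$ we have $\sum_{i\in I}r_i<\rho|I|+1$. The first vertex $i$ of $I$ has at most $r_i-1$ earlier neighbours in $X$, since $i-1\notin X$. This proves~\eqref{eq.B}.

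Form $H$ by joining a new vertex $v$ to every vertex of $B$ and to $\lfloor\lambda n\rfloor$ new leaves. If $v\notin X$, then $e_H(X)\le\rho|X|\le\rho\,\partial_HX$, and so $\vol_H(X)\le\partial_HX/\delta$. Hence $h_H\ge\delta$. In the weighted example $h_H=\delta$, as is seen by taking $X=\{1,2\}$; this gives the exact statement in Corollary~\ref{cor.h}.

The set $V(B)$ has volume $n/\delta-O(1)$ in $H$, and $v$ with its leaves has volume $(1+2\lambda)n+O(1)$. As $\tau=\delta/\alpha$ lies in $[\delta,1)$, we can choose $\lambda\ge0$ so that the latter set has a proportion $\tau+o(1)$ of the volume of $H$. Then $n/e(H)=2\delta(1-\tau)+o(1)$.

Take $v$ with its leaves as one part, cut $B$ into intervals of length about $\sqrt n$, and make each added edge a part. There are $n+O(\sqrt n)$ cross edges, so
\[ 1-q_\cA(G)=2\alpha\delta(1-\tau)+\alpha^2\tau^2+o(1)=\alpha^2-(\alpha-\delta)^2+o(1).\tag*{\qed} \]

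\subsection{Constructions related to Theorem~\ref{thm.main}(b)(ii)}

We use a hierarchical block model. Let $\ell\ge1$ be an integer, let $M=2^{1-\ell}$, and let $0<t\le1/(2\ell)$ and $0<\beta\le M$. For $1\le j\le\ell$, let $\cP_j$ be the partition of $[0,1]$ into intervals of length $z_j=2^{j-\ell}$. Let $\cP_0$ refine $\cP_1$ into finitely many intervals of length at most $\beta$, called \emph{cells}. Put $t_0=1-t\ell\ge1/2$ and $t_1=\dots=t_\ell=t$. For measurable $X,Y\subseteq[0,1]$ define
\[ w(X,Y)=\sum_{j=0}^\ell t_j\sum_{B\in\cP_j}\frac{|X\cap B|\,|Y\cap B|}{|B|}, \]
where $|\cdot|$ is Lebesgue measure. Then $w(X,[0,1])=|X|$, and $w$ has a density bounded by some constant $\omega$.

Take as vertices $n$ equal intervals partitioning $[0,1]$, and join distinct vertices $I,I'$ independently with probability $n^2w(I,I')/\omega$. Hoeffding's inequality and a union bound over the $4^n$ pairs of vertex sets give simple graphs $G_n$ such that
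\begin{equation}\label{eq.approx}
\frac{\#\{(x,y)\in X\times Y:xy\in E(G_n)\}}{2e(G_n)}=w(X,Y)+o(1)
\end{equation}
uniformly over all vertex sets $X,Y$.

\begin{lemma}\label{lem.noexp}
Let $0<\kappa\le1/4$ and $\delta=8t/\sqrt\kappa$, and suppose that $\beta+\kappa\beta^2(1-\beta)/M<\alpha$. Then for large $n$, the graph $G_n$ has no induced $\delta$-expander with at least $\alpha\,e(G_n)$ edges.
\end{lemma}

\begin{proof}
Suppose that there are such expanders for infinitely many $n$. Pass to a subsequence along which the measure of their intersection with each cell converges. By~\eqref{eq.approx} there is a set $U\subseteq[0,1]$ with $w(U,U)\ge\alpha$ such that every union $X$ of cells satisfies
\begin{equation}\label{eq.limit}
w(U\cap X,U\cap\bar X)\ge\delta\min\{w(U\cap X,U),\,w(U\cap\bar X,U)\}.
\end{equation}
Let $\nu(X)=\sum|U\cap I|^2/|I|$, summed over the cells $I\subseteq X$, and let $N=\nu([0,1])$. The term $j=0$ of $w$ shows that $w(U\cap X,U)\ge\nu(X)/2$. By Cauchy--Schwarz $|U\cap X|^2\le|X|\,\nu(X)$, and hence $w(U,U)\le N$.

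Let $j\ge1$, and let $X$ be a union of members of $\cP_{j-1}$ lying inside one member of $\cP_j$. Only the levels $i\ge j$ contribute to the left side of~\eqref{eq.limit}, which is therefore at most
\[ t\sum_{i\ge j}\frac{\sqrt{|X|\,\nu(X)}\,\sqrt{(z_i-|X|)\,\nu(\bar X)}}{z_i}\le4t\sqrt{\frac{|X|(1-|X|)\,\nu(X)\,\nu(\bar X)}{z_j}}. \]
Here we used $z_i-|X|\le z_i(1-|X|)$. It follows that
\begin{equation}\label{eq.lopsided}
\min\{\nu(X),\nu(\bar X)\}\le\kappa\,\frac{|X|(1-|X|)}{z_j}\,\max\{\nu(X),\nu(\bar X)\}.
\end{equation}
In particular $\nu(X)\le N/5$ or $\nu(X)\ge4N/5$.

Suppose that $B\in\cP_j$ has $\nu(B)\ge4N/5$. Build up $B$ from members of $\cP_{j-1}$, one at a time. At some step $\nu$ jumps by at least $3N/5$, so one of these members has $\nu\ge3N/5$, and hence $\nu\ge4N/5$. Descending from $B=[0,1]$ we reach a cell $I$ with $\nu(I)\ge4N/5$.

Put $x=|I|$, so $\nu(I)\le x\le\beta$. By~\eqref{eq.lopsided} with $j=1$, we have $N\le x+\kappa x^2(1-x)/M$. This expression is increasing for $0\le x\le M$. So $w(U,U)\le N<\alpha$, a contradiction.
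\end{proof}

\begin{lemma}\label{lem.blockmod}
Let $q=\limsup_n\q(G_n)$.
\begin{enumerate}[label=(\roman*)]
\item If $\ell=1$, then $q\le(1-t)(1-\sum_I|I|^2)$, where the sum is over the cells.
\item If every cell has length $\beta$, then $1-q\ge\min\{\beta+t\ell/4,\ \sqrt M/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Merging the parts of a partition uniformly at random into $L$ groups multiplies its modularity score by $1-1/L$ in expectation, as in Dinh and Thai~\cite{DT}. Apply~\eqref{eq.approx} to partitions with at most $L$ parts, and then let $L\to\infty$. This shows that $q$ is at most the supremum of
\[ Q=\sum_{A\in\cA}\big(w(A,A)-|A|^2\big) \]
over finite measurable partitions $\cA$ of $[0,1]$.

(i) Here $\cP_1=\{[0,1]\}$. Since $|A|^2\ge\sum_I|A\cap I|^2$ and $\sum_A|A\cap I|^2\le|I|^2$,
\[ Q=(1-t)\sum_A\Big(\sum_I\frac{|A\cap I|^2}{|I|}-|A|^2\Big)\le(1-t)\sum_I\Big(\frac1{|I|}-1\Big)|I|^2, \]
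as required.

(ii) Put $z_0=\beta$ and $\phi(a)=\sum_{j=0}^\ell t_j\min\{1,a/z_j\}-a$. Then $w(A,A)-|A|^2\le|A|\,\phi(|A|)$, so $Q\le\max\phi$. The function $\phi$ is linear on $[0,\beta]$ and $\phi(0)=0$, so it is enough to consider $a\ge\beta$. In that case
\[ 1-\phi(a)=a+t\sum_{j=1}^\ell\max\{0,1-a/z_j\}. \]
At least $\ell/2$ of the numbers $z_1,\dots,z_\ell$ are at least $\sqrt M$. So if $a\le\sqrt M/2$, the right side is at least $\beta+t\ell/4$. Otherwise it exceeds $\sqrt M/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(b)(ii)]
Implicit constants are absolute. It suffices to find $\delta=O(g)$, and arbitrarily large simple graphs $G$ of modularity less than $1-f(\alpha)-\eps$ which have no induced $\delta$-expander with at least $\alpha\,e(G)$ edges. If $\delta>1$, complete graphs will do, since they have modularity $0$.

\medskip\noindent\emph{Ranges 1, 2 and 3.} In these three ranges put, respectively,
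\[ y=\eps/(ks),\qquad y=s/k,\qquad y=\eps/2, \]
and let $\beta=\alpha-y$. In each case $y\le\alpha^2$ and $f(\beta)\ge f(\alpha)-2\eps$. For the latter, use $f'\le2ks$ on $[1/k,\alpha]$ in ranges 1 and 2, and the Lipschitz bound in range 3.

If $\alpha>4/5$, then $1-f(\alpha)=2\alpha(1-\alpha)<(2\alpha-1)^2=s^2$. So we are in range~1, and $y\le\eps\le2(1-\alpha)$. Thus in all cases $1-\beta=O(1-\alpha)$. Let
\[ \ell=1,\qquad t=\frac{4\eps}{1-\alpha},\qquad\kappa=\frac y{16\alpha^2(1-\beta)}. \]
We have $\kappa\le1/4$, using $y\le\alpha^2$ if $\alpha\le1/2$ and $y\le1-\beta$ if $\alpha>1/2$. Also
\[ \delta=\frac{8t}{\sqrt\kappa}=O\Big(\frac{\alpha\eps}{\sqrt{(1-\alpha)y}}\Big)=O(g), \]
where in ranges 2 and 3 we used $\alpha\le4/5$.

If $t>1/2$ then $\delta>1$, and we are done. Otherwise take $\lfloor1/\beta\rfloor$ cells of length $\beta$ and at most one shorter cell, so that $\sum|I|^2=f(\beta)$. Lemma~\ref{lem.noexp} applies because $\kappa\beta^2(1-\beta)<y$. By Lemma~\ref{lem.blockmod}(i), and since $1-f(\beta)\ge1-\alpha$,
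\[ 1-q\ge f(\beta)+t(1-f(\beta))\ge f(\alpha)+2\eps. \]

\medskip\noindent\emph{Range 4.} Let $\mu=\max\{\alpha^2/\eps,\eps\}$. Then $\alpha\le\mu<1$ and $g=\eps/\log_2(2/\mu)$. If $\eps>1/32$ then $g\ge1/192$, and we may take $\delta=2$. So assume $\eps\le1/32$.

Choose $\ell$ as large as possible with $M=2^{1-\ell}\ge\mu$; then $2\ell\ge\log_2(2/\mu)$. Let all cells have length $\beta=M/(\lceil M/\alpha\rceil+1)$, so that
\[ \frac{\alpha^2}{2M}\le\alpha-\beta\le\frac{2\alpha^2}M\le2\eps. \]
Take $t=16\eps/\ell$ and $\kappa=1/4$. Then Lemma~\ref{lem.noexp} applies, with $\delta=256\,\eps/\ell\le512\,g$.

Finally, $\beta+t\ell/4\ge\alpha+2\eps$. Both $\alpha$ and $\eps$ are at most $\sqrt{\eps M}$, so $\alpha+\eps<\sqrt M/2$. By Lemma~\ref{lem.blockmod}(ii) we have $1-q>\alpha+\eps\ge f(\alpha)+\eps$.
\end{proof}

\section{Open questions}

We have not optimised the constants $c$ and $C$ in Theorem~\ref{thm.main}(b), and our method does not make them equal. Let $\delta^*(\alpha,\eps)$ be the supremum of the conductances that can be guaranteed in (b)(i).

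\begin{open}
For fixed $\alpha$, does $\delta^*(\alpha,\eps)/\sqrt\eps$ converge as $\eps\to0$, and if so to what limit?
\end{open}

Theorem~\ref{thm.main}(a) is exact for weighted graphs. For simple graphs one range of parameters remains, and the gaps found in~\cite{BSSS} suggest that the answer there is irregular.

\begin{open}
For $1/3<\delta<\alpha$, what is the supremum of $\q(G)$ over simple graphs $G$ containing a $\delta$-expander with at least $\alpha\,e(G)$ edges?
\end{open}

\end{document}
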